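# Affine Artin groups are determined by their existential theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that two affine Artin groups, irreducible or not, satisfy the same existential sentences only if their Coxeter graphs are isomorphic. This answers a question of Cassella, Paolini and Paolini in a stronger form. We also show that a spherical Artin group is determined by its first-order theory among all Artin groups, and we prove their conjecture that an Artin group is superstable only if it is abelian.

## 1. Introduction

All Coxeter graphs are finite. An Artin group $A(\Gamma)$ is *affine* if every connected component of $\Gamma$ is affine. The best previous results are the following.

* Cassella, Paolini and Paolini [CPP, Theorem 1.12] proved that existential sentences distinguish type $\tilde A_n$, $n\ge4$, from the other irreducible *simply laced* affine types. They asked whether elementarily equivalent affine Artin groups are always isomorphic [CPP, Question 1.11].
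* Hughes, Ng, Ragosta, Scherich and Verberne [HNRSV] recently proved, using finite quotients, that *isomorphic* affine Artin groups have isomorphic Coxeter graphs.
* Elementarily equivalent spherical Artin groups are isomorphic [CPP, Theorem 1.9], which extends [KPV]. Their graphs are then isomorphic by Paris [Pa].
* Non-abelian Artin groups are not superstable if they are of spherical, large or even FC type [CPP, Corollary 1.8], residually finite [OH], or acylindrically hyperbolic [DGO]. The general statement is [CPP, Conjecture 1.6].

Our main result covers all affine types and their products.

**Theorem A.** *If two affine Artin groups satisfy the same existential sentences, then their Coxeter graphs are isomorphic.*

This answers [CPP, Question 1.11]. It also strengthens the affine classification of [HNRSV], which we do not use. We prove two further results.

**Theorem B.** *Suppose that $A(\Gamma)$ and $A(\Lambda)$ are elementarily equivalent. Then $\Gamma\cong\Lambda$ in each of the following cases:*

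1. *$\Gamma$ is spherical and $\Lambda$ is arbitrary;*
2. *every component of $\Gamma$ and of $\Lambda$ is spherical or affine.*

**Theorem C.** *An Artin group is superstable if and only if it is abelian.*

The proof in [CPP] for $\tilde A_n$ needs a classification of the endomorphisms of that group. We classify no endomorphisms of affine Artin groups. We first show that homomorphisms which are injective on a large finite set preserve large free abelian subgroups, and this recovers the rank. We then separate groups of equal rank using uniqueness of roots. For $\tilde D_4$ this rests on showing that the group is an extension of the pure mapping class group of the four-punctured torus by a free group.

## 2. Preliminaries

### 2.1. Sufficiently injective homomorphisms

Write $G\preceq H$ if, for every finite $F\subset G\setminus\{1\}$, some homomorphism $G\to H$ kills no element of $F$. This relation is transitive and compatible with direct products. For finitely presented $G$, it holds exactly when every existential sentence true in $G$ is true in $H$, or equivalently when $G$ embeds in an ultrapower of $H$. Write $G\approx H$ if $G\preceq H\preceq G$.

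A statement holds for *sufficiently injective* homomorphisms $G\to H$ if there is a finite $F\subset G\setminus\{1\}$ such that it holds for all homomorphisms killing no element of $F$.

### 2.2. Artin groups

We use the name of a type, such as $\tilde D_n$, for the Artin group of that type. We put $D_3=A_3$ and $\tilde D_3=\tilde A_3$. The irreducible affine group $\tilde X_n$ has $n+1$ generators, and we call $n$ its *rank*. The types $\tilde A,\tilde B,\tilde C,\tilde D$ are *classical*.

We write $\mathrm{Br}_m$ for the braid group on $m$ strands. The subgroup $\mathrm{Br}_{m,k}\le\mathrm{Br}_{m+k}$ consists of the braids whose permutation fixes each of the last $k$ points. It maps onto the symmetric group $\mathrm{Sym}_m$, with kernel the pure braid group.

Let $G$ be an Artin group with standard generating set $S$ and Coxeter group $W$. For $J\subset S$, the subgroup $G_J=\langle J\rangle$ is the Artin group of the subgraph $J$ [vdL]. If $J$ is nonempty, connected and spherical, let $\Delta_J$ be its Garside element and put $z_J=\Delta_J^2$. The following facts are standard [BS].

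* The element $z_J$ is central in $G_J$. It is the $h$-th power of the product of the generators in $J$, where $h$ is the Coxeter number.
* In type $A_m$, conjugation by $\Delta_J$ reverses the path.
* In type $D_m$, conjugation by $\Delta_J$ is trivial for even $m$. For odd $m$ it exchanges the two tips of the fork and fixes the other generators.

Let $T$ be the set of reflections of $W$, on which $W$ acts by conjugation. There is a standard homomorphism
$$\tau:G\to\mathbb Z[T]\rtimes W,\qquad s\mapsto([s],s).$$
On the positive lift of a reduced word, the first coordinate is the sum of the inversions of that word. Hence $\tau(z_J)=(2\sum_{t\in T\cap W_J}[t],1)$, which gives the following.

**Lemma 2.1.** *The elements $z_J$ are nontrivial and pairwise distinct. If $g$ commutes with a nonzero power of $z_J$, then the image of $g$ in $W$ normalizes $W_J$. In particular, a generator outside $J$ and adjacent to $J$ commutes with no nonzero power of $z_J$.*

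**Lemma 2.2.** *Let the graph be connected, simply laced and triangle-free. If a homomorphism sends two adjacent generators to commuting elements, then it sends all generators to the same element.*

*Proof.* Commuting elements satisfying $aba=bab$ are equal. If adjacent generators $a,b$ have the same image and $c$ is another neighbour of $b$, then $c$ commutes with $a$. So the images of $b$ and $c$ commute. Continue along the graph. ∎

**Lemma 2.3.** *In $\mathrm{Br}_4=\langle a,b,c\rangle$, with $b$ the middle generator, put $v=ca^{-1}$.*

1. *For $g\in\{\Delta,\Delta a^{-6}\}$ we have $(vg)^2=g^2$. So a homomorphism that sends $v$ and $g$ into a subgroup with unique square roots kills $v$.*
2. *In any quotient in which $a=c$, we have $\Delta=(ab)^3$.*
3. *The elements $v$ and $\Delta a^{-6}$ lie in the second derived subgroup $\mathrm{Br}_4''$.*

*Proof.* Part (1) follows from $gvg^{-1}=v^{-1}$, and (2) follows from $\Delta=(acb)^2$.

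For (3), work modulo $\mathrm{Br}_4''$ and write the commutator subgroup additively. All three generators act on it by the same automorphism $\lambda$. With $w=ba^{-1}$, the defining relations give
$$(1-\lambda+\lambda^2)w=0,\qquad(1-\lambda+\lambda^2)(w-v)=0,\qquad\lambda v=v.$$
Thus $v=0$, and $\Delta a^{-6}=(ab)^3a^{-6}=\lambda(1+\lambda^2+\lambda^4)w=0$. ∎

### 2.3. Quoted results

We write $\operatorname{cd}$ for integral cohomological dimension.

**(Q1)** An irreducible affine Artin group of rank $n$ is the fundamental group of the regular orbit space of $W$ on $\mathbb C^n$. This space is aspherical and has the homotopy type of an $n$-complex [vdL, PS]. So the group has $\operatorname{cd}\le n$, is torsion-free, and contains no $\mathbb Z^{n+1}$.

**(Q2)** A group with $\operatorname{cd}\le2$ and nontrivial centre has free, possibly trivial, commutator subgroup [Bi, Theorem 8.8].

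**(Q3)** For $m\ge5$, a non-cyclic quotient of $\mathrm{Br}_m$ has order at least $m!$. In the case of equality, the quotient map is the standard map to $\mathrm{Sym}_m$ followed by an isomorphism [Ko].

**(Q4)** For $n\ge5$, let $D_n\to\mathrm{Br}_n$ be a homomorphism with non-cyclic image. Up to an automorphism of $\mathrm{Br}_n$, it agrees modulo the centre with the folding map that identifies the two tips of the fork [CP, Theorem 2.1].

**(Q5)** A group is a *domain* if no nontrivial element commutes with all conjugates of a nontrivial element. Irreducible affine Artin groups are domains, and so are irreducible spherical Artin groups modulo their centres [CPP, Corollaries 3.2 and 1.5].

**(Q6)** Let $F$ be a finitely generated free group and $p$ a prime. A subgroup of $\operatorname{Aut}(F)$ that acts on $H_1(F;\mathbb F_p)$ through a $p$-group is residually a finite $p$-group. It therefore has unique $q$-th roots for all primes $q\ne p$.

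To see (Q6), apply the Burnside–Hall theorem on automorphisms of finite $p$-groups to the characteristic finite $p$-quotients of $F$. Through Artin's representation, (Q6) shows that pure braid groups have unique roots.

## 3. The classical types

**Proposition 3.1.**

1. *We have $\tilde A_n\le\mathrm{Br}_{n+1,1}$ and $\tilde C_n\le\mathrm{Br}_{n,2}$. Also $\tilde B_n$ embeds in an extension $1\to F\to\Pi_n\to\mathrm{Br}_{n,1}\to1$ with $F$ finitely generated, non-abelian and free.*
2. *Each classical group of rank $n$ has a homomorphism $\pi$ with $\operatorname{cd}\ker\pi\le2$, to $\mathrm{Br}_{n+1}$ in type $\tilde A_n$ and to $\mathrm{Br}_n$ otherwise.*
3. *Each of $\tilde A_n,\tilde B_n,\tilde C_n$ has a normal subgroup of finite index with unique roots. In these types, the preimage under $\pi$ of the pure braid group has unique cube roots.*

*Proof.* The embeddings of $\tilde A_n$ and $\tilde C_n$ are classical [Al, CC]; note that $\tilde A_1$ is free of rank two. Forgetting a fixed strand has free kernel, so all the assertions follow for these two types.

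For $\tilde B_n$ and $\tilde D_n$ we use a form of Allcock's orbifold description [Al]; compare also [LR]. The group $W(\tilde C_n)$ is generated by the signed permutations and integer translations of $\mathbb C^n$. For $\xi\in\mathbb C^n$ put
$$p(x)=\prod_j(x-\sin^2\pi\xi_j),\qquad y_0=i^n\prod_j\sin\pi\xi_j,\qquad y_1=\prod_j\cos\pi\xi_j.$$
The polynomial $p$ is a complete invariant of the $W(\tilde C_n)$-orbit of $\xi$, and $y_0^2=p(0)$, $y_1^2=p(1)$. There are three families of walls.

* The walls $\xi_j\pm\xi_k\in\mathbb Z$ form the locus where $p$ has a multiple root. Their reflections fix $y_0$ and $y_1$.
* The walls $\xi_j\in\mathbb Z$ form the locus $y_0=0$. Their reflections negate $y_0$ and fix $y_1$.
* The walls $\xi_j\in\frac12+\mathbb Z$ form the locus $y_1=0$. Their reflections negate $y_1$ and fix $y_0$.

The first family generates $W(\tilde D_n)$, of index four. The first and third generate $W(\tilde B_n)$, of index two. Let $\mathcal P_n$ be the space of monic polynomials of degree $n$ with simple roots, which is a $K(\mathrm{Br}_n,1)$. The regular orbit spaces are therefore
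$$\mathcal X^B_n=\{(p,y_0):p\in\mathcal P_n,\ y_0^2=p(0),\ p(1)\ne0\},$$
$$\mathcal X^D_n=\{(p,y_0,y_1):p\in\mathcal P_n,\ y_0^2=p(0),\ y_1^2=p(1)\}.$$

Define $\mathcal Y^B$ and $\mathcal Y^D$ in the same way, replacing $0,1$ by a variable pair $x_0\ne x_1$ in $\mathbb C$. The substitutions $x\mapsto\lambda^2x+\mu$, $y\mapsto\lambda^ny$ act on these spaces, and they act transitively on the pairs $(x_0,x_1)$. So $\mathcal Y^B$ and $\mathcal Y^D$ are fibre bundles over the aspherical space of such pairs, with fibres $\mathcal X_n^B$ and $\mathcal X_n^D$. By (Q1) they are aspherical, and their fundamental groups contain $\tilde B_n$ and $\tilde D_n$ respectively.

Let $C_p$ be the affine curve $y^2=p(x)$. Isotopies of the $x$-plane lift to these double covers. Hence $\mathcal Y^D\to\mathcal P_n$ is a fibre bundle with fibre
$$Y=\{(P_0,P_1)\in C_p\times C_p:x(P_0)\ne x(P_1)\}.$$
The homotopy exact sequence shows that $Y$ is aspherical and that $\pi_1Y=\ker(\pi_1\mathcal Y^D\to\mathrm{Br}_n)$. As $Y$ is a smooth affine surface, it has the homotopy type of a $2$-complex [AF]. This proves (2) for $\tilde D_n$.

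Likewise $\mathcal Y^B$ fibres over $\{(p,x_1):p(x_1)\ne0\}$, which is a $K(\mathrm{Br}_{n,1},1)$. The fibre is $\Sigma=C_p\setminus x^{-1}(x_1)$. Taking $\Pi_n=\pi_1\mathcal Y^B$ and $F=\pi_1\Sigma$ proves (1) and (2) for $\tilde B_n$.

Since $F$ is centreless, $\Pi_n$ embeds in $\operatorname{Aut}(F)\times\mathrm{Br}_{n,1}$. By (Q6), the elements that map to pure braids and act trivially on $H_1(F;\mathbb Z/6)$ form a subgroup with unique roots. It is normal of finite index.

Finally, let $\overline C_p$ be the smooth compactification of $C_p$. The monodromy on $H_1(\overline C_p;\mathbb F_2)$ depends only on the permutation of the branch points, so it is trivial for pure braids. The punctures of $\Sigma$ are permuted within the fibres over $x_1$ and $\infty$, each of which has at most two points. Thus pure braids act on $H_1(\Sigma;\mathbb F_2)$ through a $2$-group. Now (Q6) gives the assertion about cube roots. ∎

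The Morse-theoretic step in the next proof is in the spirit of Mess's proof that the genus two Torelli group is free [Me].

**Proposition 3.2.** *Let $\mathcal G$ be the pure mapping class group of the torus with four marked points. There is an exact sequence $1\to N\to\tilde D_4\to\mathcal G\to1$ with $N$ free. The kernel of the map $\tilde D_4\to\mathrm{SL}_2(\mathbb F_2)$ given by the homology of the closed torus has unique cube roots.*

*Proof.* **The exact sequence.** Let $\mathcal T$ be the Teichmüller space of genus one curves with marked points $P_0,P_1,Q_+,Q_-$. Let $\mathcal D\subset\mathcal T$ be the locus where the involution $z\mapsto Q_++Q_--z$ exchanges $P_0$ and $P_1$.

On a curve outside $\mathcal D$ there is a unique function $x$ with polar divisor $Q_++Q_-$ such that $x(P_0)=0$ and $x(P_1)=1$. There is then a unique function $y$ such that $y^2=p(x)$ with $p\in\mathcal P_4$ and $y/x^2\to1$ at $Q_+$. Conversely, every point $(p,y_0,y_1)\in\mathcal X^D_4$ gives such a curve, with $P_0=(0,y_0)$ and $P_1=(1,y_1)$.

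An automorphism fixing the four marked points preserves $x$ and $y$, so it is trivial. Hence $\mathcal G$ acts freely on $\mathcal T\setminus\mathcal D$ with quotient $\mathcal X_4^D$. This gives the sequence, with $N=\pi_1(\mathcal T\setminus\mathcal D)$.

**The kernel is free.** Let $\Omega$ be the set of mapping classes that fix a point of $\mathcal T$, act by $-1$ on the homology of the closed torus, and induce the permutation $(P_0P_1)(Q_+Q_-)$. Then $\mathcal D$ is the union of the fixed sets $\mathcal D_\iota$ for $\iota\in\Omega$.

These sets are disjoint, because a marked curve has at most one such automorphism. They form a locally finite family by proper discontinuity. Each is a copy of the Teichmüller space of the sphere with six marked points, so it is a connected complex hypersurface. Each is totally geodesic for the Weil–Petersson metric, being the fixed set of an isometry.

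Let $f$ be the sum of the hyperbolic length functions of a filling family of curves. This positive function is proper [Ke] and has positive definite Weil–Petersson Hessian [Wo]. The same holds for its restriction to each $\mathcal D_\iota$. So $f$ and each $f|_{\mathcal D_\iota}$ have exactly one critical point, a nondegenerate minimum.

Just above the minimum of $f$, the set $\{f\le r\}\setminus\mathcal D$ is a ball, or a ball minus a standard disc of codimension two. As $r$ increases, this set changes only when $r$ passes the minimum of some $f|_{\mathcal D_\iota}$, and then a $1$-handle is attached [GS, Proposition 6.2.1]. Only finitely many handles are attached below any level. Hence $N$ is free. By the Thom isomorphism, the meridians identify $H_1(N)$ with the permutation module $\mathbb Z[\Omega]$, where $\mathcal G$ acts on $\Omega$ by conjugation.

**Cube roots.** Let $\mathcal G_2=\ker(\mathcal G\to\mathrm{SL}_2(\mathbb F_2))$. It is normal in the full mapping class group. Taking one marked point as base point embeds $\mathcal G_2$ in the automorphism group of the fundamental group of the thrice-punctured torus. Its action on mod $2$ homology is unipotent, so $\mathcal G_2$ has unique cube roots by (Q6).

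Consequently, if $g\in\mathcal G_2$ and $g^3$ commutes with $\iota\in\Omega$, then $g$ commutes with $\iota$. Every finite orbit of an element of $\mathcal G_2$ on $\Omega$ therefore has length prime to $3$.

Suppose that $g,h\in\tilde D_4$ map into $\mathcal G_2$ and $g^3=h^3$. Then $h=kg$ with $k\in N$, and
$$k\cdot gkg^{-1}\cdot g^2kg^{-2}=1.$$
If $k\ne1$, let $0\ne\kappa\in H_1(N)^{\otimes j}=\mathbb Z[\Omega^j]$ be the leading term of its Magnus expansion. Then $(1+g+g^2)\kappa=0$, so $g^3\kappa=\kappa$. The support of $\kappa$ thus lies in finite $g$-orbits, and $g^m\kappa=\kappa$ for some $m$ prime to $3$. It follows that $g\kappa=\kappa$ and $3\kappa=0$, a contradiction. ∎

## 4. The existential theory determines the rank

In this section $G$ is an irreducible affine Artin group of rank $n$. The letter $J$ denotes a nonempty connected proper subset of $S$. Every such subset is spherical.

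**Lemma 4.1.** *Let $\phi:G\to H$ be a homomorphism. Suppose that no nonzero power of any $\phi(z_J)$ is central in $\phi(G)$. Then $\phi$ is injective on some subgroup $\mathbb Z^n\le G$.*

*Proof.* Let $J_1$ be one vertex. Given $J_k$ with $k\le n$, there is a generator $v_k$ such that $\phi(v_k)$ commutes with no nonzero power of $\phi(z_{J_k})$, since otherwise a common power would be central. Necessarily $v_k$ is outside $J_k$ and adjacent to it. Put $J_{k+1}=J_k\cup\{v_k\}$.

The elements $z_{J_1},\dots,z_{J_n}$ commute. Suppose that $\prod\phi(z_{J_k})^{a_k}=1$, and let $k$ be least with $a_k\ne0$. Then $\phi(v_k)$ commutes with all later factors, hence with $\phi(z_{J_k})^{a_k}$. This is a contradiction. ∎

**Corollary 4.2.** *If $H$ has type $\tilde A$, $\tilde B$ or $\tilde C$, then every sufficiently injective $\phi:G\to H$ is injective on some $\mathbb Z^n\le G$.*

*Proof.* Let $e$ be the index of a normal subgroup of $H$ with unique roots. An element of $H$ that commutes with a nonzero power of $x$ then commutes with $x^e$. So Lemma 4.1 applies as soon as $\phi$ kills none of the commutators $[z_J^e,v]$ with $v\notin J$ adjacent to $J$. These are nontrivial by Lemma 2.1. ∎

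**Lemma 4.3.** *For $n\ge5$, every sufficiently injective endomorphism $\theta$ of $\tilde D_n$ is injective on some subgroup $\mathbb Z^n$.*

*Proof.* Let $a_1,a_2$ be the tips of one fork. Let $d_1,d_2$ be the tips of the other, with common neighbour $c$. Put $u=a_1a_2^{-1}$ and $B=\langle d_1,c,d_2\rangle\cong\mathrm{Br}_4$. Since $n\ge5$, the element $u$ commutes with $B$. Let $\pi:\tilde D_n\to\mathrm{Br}_n$ be as in Proposition 3.1.

Suppose that $\pi\theta$ has cyclic image. Then $\theta\langle u,B'\rangle$ lies in $\ker\pi$ and has the nontrivial central element $\theta(u)$. By (Q2), its commutator subgroup $\theta(B'')$ is free. Lemma 2.3 gives $\theta(d_1)=\theta(d_2)$, contrary to sufficient injectivity.

Choose a chain $J_3\subset\dots\subset J_n$ with $J_k$ of type $D_k$ and containing $a_1,a_2$. By Lemma 2.2, $\pi\theta$ is non-cyclic on $G_{J_n}$, so (Q4) applies. Consider the $n$ commuting elements
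$$u,\ a_1,\ z_{J_3},\dots,z_{J_n}.$$
The folding map kills $u$, sends $a_1$ to a half twist, and sends $z_{J_k}$ to the square of the full twist on $k$ strands. The nested twists on $2,\dots,n-1$ strands are independent modulo the centre of $\mathrm{Br}_n$.

Hence a relation among the $\theta$-images of our elements must have the form $\theta(u^iz_{J_n}^j)=1$. Conjugation by $\Delta_{J_3}$ inverts $u$ and fixes $z_{J_n}$, so $\theta(u)^{2i}=1$. Since $\tilde D_n$ is torsion-free and $\theta$ kills neither $u$ nor $z_{J_n}$, we get $i=j=0$. ∎

For the types $\tilde E_n$, torsion-freeness of the target is enough.

**Lemma 4.4.** *Let $n\in\{6,7,8\}$ and let $H$ be torsion-free. The image of every sufficiently injective $\phi:\tilde E_n\to H$ contains $\mathbb Z^n$.*

*Proof.* Assume that $\phi$ is injective on the set consisting of $1$, the generators and the $z_J$. We work in the image $L$ and omit $\phi$ from the notation. Let $Z$ be the centre of $L$. If $Z=1$, apply Lemma 4.1. Otherwise it suffices to find $n-1$ commuting elements that are independent modulo $Z$.

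Distinct commuting elements of $L$ have distinct $k$-th powers for $k\ne0$. This has two consequences.

**(a)** *If $x\ne y$ commute and are exchanged by a conjugation in $L$, then $x^iy^j\in Z$ implies $i=j$.* Indeed, $x^iy^j=x^jy^i$.

**(b)** *If $v_1,\dots,v_{2j+1}$ is a path in the graph, then no nonzero power of $z_{\{v_1,\dots,v_j\}}$ commutes with $v_{j+1}$.* Such a power would commute with the whole path, and hence with its Garside element. It would then equal the same power of $z_{\{v_{j+2},\dots,v_{2j+1}\}}$.

To prove independence, we assume that a product of powers is central and *test* it against a generator that commutes with all factors but one. By (b), the exponent of that factor vanishes.

**Type $\tilde E_6$.** Let the arms be $\{a_i,b_i\}$ for $i=1,2,3$, with $a_i$ the leaves, and put $y_i=z_{\{a_i,b_i\}}$. Any two of the $y_i$ are exchanged by the Garside element of a path.

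If every two of them were dependent modulo $Z$, then by (a) the elements $(y_1y_2)^k$, $(y_1y_3)^k$, $(y_2y_3)^k$ would be central for some $k\ne0$. Then $y_1^{2k}$ would be central, contradicting (a). So two of the $y_i$ are independent modulo $Z$. Testing against $b_1,b_2,b_3$ shows that these two together with the three $z_{\{a_i\}}$ are independent modulo $Z$.

**Type $\tilde E_8$.** The graph is a path $s_1,\dots,s_8$ with a vertex $t$ attached to $s_3$. We abbreviate $z_{\{s_1,s_2\}}$ to $z_{12}$, and so on. Consider
$$z_1,\ z_{12},\ z_{123},\ z_{1234},\ z_8,\ z_{78},\ z_{678}.$$
Testing against $s_2,s_3,s_4,s_7,s_6$ in turn reduces a central product to $z_{1234}^az_{678}^b$.

Then $t$ commutes with $z_{1234}^a$, and hence so does $\Delta_{1234t}$. This Garside element has type $D_5$ and exchanges $s_4$ and $t$. So $z_{1234}^a=z_{123t}^a$. The right side commutes with $s_5,\dots,s_8$, so this element is central and equals its conjugate $z_{5678}^a$. But $z_{123t}$ and $z_{5678}$ are distinct and commute. Thus $a=0$, and $b=0$ by (b).

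**Type $\tilde E_7$.** The graph is a path $s_1,\dots,s_7$ with $t$ attached to $s_4$. Suppose first that two of $z_{123},z_{567},t$ are independent modulo $Z$. Adjoining $z_1,z_{12},z_7,z_{67}$ and testing against $s_2,s_3,s_6,s_5$ gives six independent elements.

Otherwise, write $\equiv$ for congruence modulo $Z$. By (a), none of $z_{123},z_{567},t$ has a nonzero central power; for $t$, use the fact that $\Delta_{34t}$ exchanges it with $s_3$. Again by (a), there are nonzero integers $a,c$ with
$$z_{123}^a\equiv t^c\equiv z_{567}^{-a}.\tag{1}$$
Put
$$w_5=z_{34t}^a,\quad w_3=z_{45t}^a,\quad w_t=z_{345}^a,\qquad e_3=s_3^c,\quad e_5=s_5^c,\quad e_t=t^c.$$
Conjugating the two congruences in (1) by $\Delta_{1234t}$ and $\Delta_{t4567}$, both of type $A_5$, gives
$$w_5\equiv s_1^c,\qquad w_3\equiv s_7^{-c}.\tag{2}$$

The elements $\Delta_{2345t}$ and $\Delta_{3456t}$ have type $D_5$. Conjugation by them permutes the indices of the $w_i$ and the $e_i$ by the transpositions $(5\,t)$ and $(3\,t)$. Thus every permutation of $\{3,5,t\}$ is realized by a conjugation. By (2), $w_5$ is central in $\langle s_3,s_4,s_5,t\rangle$, and hence so are $w_3$ and $w_t$. The six elements $e_i,w_i$ therefore commute.

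Let $R\le\mathbb Z^6$ be the group of relations among them modulo $Z$. By (1) and (2), conjugation by $\Delta_{1234567}$ acts modulo $Z$ by
$$e_3\leftrightarrow e_5,\qquad e_t\mapsto e_t^{-1},\qquad w_3\leftrightarrow w_5^{-1},\qquad w_t\mapsto w_t.$$
Composing with $(3\,5)$ shows that $R$ is invariant under the diagonal map $\delta_t$ that negates exactly the coordinates $e_t,w_3,w_5$. It is also invariant under the maps $\delta_3,\delta_5$ obtained by permuting indices.

The coordinate $e_i$ is negated only by $\delta_i$, and the coordinate $w_i$ is fixed only by $\delta_i$. So the six coordinate axes carry distinct characters of $\langle\delta_3,\delta_5,\delta_t\rangle$. If $R\ne0$, it therefore contains a nonzero multiple of a basis vector. This is impossible, since each of the six elements is conjugate to $t^c$ or $z_{123}^a$. Hence $R=0$. ∎

**Proposition 4.5.** *Let $G\approx H$ be irreducible affine Artin groups, with $G$ of rank $n$. Then $H$ has rank $n$. Unless $G$ is $\tilde D_4$, $\tilde F_4$ or $\tilde G_2$, some homomorphism $G\to H$ has image containing $\mathbb Z^n$.*

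*Proof.* We prove the second assertion first. For $\tilde E_n$ it is Lemma 4.4. In the other cases, choose $\phi:G\to H$ and $\psi:H\to G$ such that $\psi\phi$ is sufficiently injective. By Corollary 4.2 or Lemma 4.3, $\psi\phi$ is injective on some $\mathbb Z^n$. So $\phi$ is injective on it too.

For the first assertion, by symmetry it suffices to rule out that $H$ has rank less than $n$. In that case, the second assertion and (Q1) force $G\in\{\tilde D_4,\tilde F_4,\tilde G_2\}$. By Corollary 4.2, $H$ is not of type $\tilde A$, $\tilde B$ or $\tilde C$. So $H=\tilde G_2$, and $G$ has rank four and contains $\mathrm{Br}_4$.

A sufficiently injective image of $\mathrm{Br}_4$ in $H$ has nontrivial centre, so its commutator subgroup is free by (Q2). By Lemma 2.3 the element $v$ is killed, a contradiction. ∎

## 5. Groups of the same rank

The next lemma is an existential counterpart of the use of torsion modulo the centre in [KPV, CPP].

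**Lemma 5.1.** *Let $p$ be an odd prime. Let $P\trianglelefteq H$ have unique $p$-th roots and finite index not divisible by $p^k$. Then every homomorphism $\phi:(\mathrm{Br}_p)^k\to H$ identifies two adjacent generators of some factor.*

*Proof.* Let $x_i=\sigma_1\cdots\sigma_{p-1}$ in the $i$-th factor, so that $x_i^p$ is central. The kernel of $\mathbb Z^k=\langle x_1,\dots,x_k\rangle\to H/P$ has index not divisible by $p^k$. So it contains an element $x=\prod x_i^{m_i}$ with some $m_i$ prime to $p$.

Now $\phi(x)\in P$, and $\phi(x)^p$ is central in the image of $\phi$. By uniqueness of roots, $\phi(x)$ is central in the image. Hence $\phi(x_i)^{m_i}$, and therefore $\phi(x_i)$, centralizes the image of the $i$-th factor. But $x_i$ conjugates $\sigma_1$ to $\sigma_2$. ∎

**Lemma 5.2.** *Let $n\ge3$ and $k\ge0$, and let $\phi:D_n\to\mathrm{Br}_{n,k}$ be a homomorphism. If $n\ne4$, then $\phi$ identifies the two tips of the fork. If $n=4$, it identifies two of the three leaves.*

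*Proof.* Let $b$ be the common neighbour of the tips, and denote images in $\mathrm{Sym}_n$ by bars. We first find tips $a,c$ with $\bar a=\bar c$, where for $n=4$ all three leaves count as tips. By Lemma 2.2 we may assume that adjacent generators never have commuting images in $\mathrm{Sym}_n$.

For $n\ge5$, (Q3) lets us assume, after an automorphism of $\mathrm{Sym}_n$, that the path $a,b,\dots$ maps to $(12),(23),\dots$. Then $\bar c$ is a transposition that commutes with $(12),(34),(45)$ and not with $(23)$. So $\bar c=(12)$.

For $n\le4$, the images of the tips commute with each other, are conjugate to $\bar b$, and do not commute with $\bar b$. In $\mathrm{Sym}_3$ they must be equal transpositions. In $\mathrm{Sym}_4$ they are transpositions, $3$-cycles or $4$-cycles. Each of these classes has at most two pairwise commuting elements, so two of the three images agree.

In all cases, either $\bar a=\bar b$, or $\langle\bar a,\bar b\rangle$ is isomorphic to a non-abelian subgroup of $\mathrm{Sym}_4$ with cyclic abelianization. Such a subgroup is centreless. Write $\Delta=\Delta_{\{a,b,c\}}$. By Lemma 2.3(2), $\bar\Delta=(\bar a\bar b)^3$, which is central in $\langle\bar a,\bar b\rangle$. So $\phi(\Delta a^{-6})$ or $\phi(\Delta)$ is pure. Since $\phi(ca^{-1})$ is pure too, Lemma 2.3(1) gives $\phi(a)=\phi(c)$. ∎

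**Theorem 5.3.** *If $G\approx H$ are irreducible affine Artin groups, then they have the same type.*

*Proof.* By Proposition 4.5 they have the same rank $n$. Rank one has a single type. Rank two has $\tilde A_2,\tilde C_2,\tilde G_2$, and rank three has $\tilde A_3=\tilde D_3,\tilde B_3,\tilde C_3$. Each higher rank has four classical types and at most one exceptional type. The following five steps therefore cover all pairs.

**Step 1: $\tilde E_n$ against the classical types, and $\tilde A_n$ against $\tilde B_n,\tilde C_n,\tilde D_n$ for $n\ge4$.**

The graphs $\tilde E_6$ and $\tilde E_7$ contain three mutually non-adjacent copies of $A_2$. The graph $\tilde E_8$ contains two non-adjacent copies of $A_4$. Since $27\nmid8!$ and $25\nmid9!$, Lemmas 5.1 and 2.2 show that every homomorphism $\tilde E_n\to\mathrm{Br}_m$ with $m\le n+1$ has cyclic image.

For $n\ge4$, every homomorphism $\tilde A_n\to\mathrm{Br}_n$ also has cyclic image. Indeed, by (Q3) a standard subgroup $\mathrm{Br}_{n+1}$ has cyclic image in $\mathrm{Sym}_n$. By Lemma 2.3, its generators $\sigma_1$ and $\sigma_3$ then have the same image in $\mathrm{Br}_n$. So the images of $\sigma_3$ and $\sigma_4$ commute, and Lemma 2.2 applies.

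In either situation, let $G$ be the first group and $H$ the second, and suppose $G\approx H$. Proposition 4.5 gives $\phi:G\to H$ with $\mathbb Z^n\le\phi(G)$. With $\pi$ as in Proposition 3.1, the image of $\pi\phi$ is cyclic. So $\ker\pi$ contains $\mathbb Z^{n-1}$, which contradicts $\operatorname{cd}\ker\pi\le2$.

**Step 2: $\tilde F_4$ against the classical types, and $\tilde A_2,\tilde G_2$ against $\tilde C_2$.**

By Propositions 3.1 and 3.2, each classical group of rank four has a normal subgroup with unique cube roots and index dividing $120$. As $\tilde F_4$ contains $\mathrm{Br}_3\times\mathrm{Br}_3$, Lemma 5.1 with $p=3$, $k=2$ shows that $\tilde F_4\not\preceq H$ for each such group $H$.

The group $\tilde C_2$ has a normal subgroup with unique cube roots and index at most two. Both $\tilde A_2$ and $\tilde G_2$ contain $\mathrm{Br}_3$. Apply Lemma 5.1 with $p=3$, $k=1$.

**Step 3: $\tilde B_n\not\preceq\tilde C_n$ and $\tilde D_n\not\preceq\tilde C_n$ for $n\ge3$.**

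Both $\tilde B_n$ and $\tilde D_n$ contain $D_n$, and $\tilde C_n\le\mathrm{Br}_{n,2}$. Apply Lemma 5.2.

**Step 4: $\tilde D_n\not\preceq\tilde B_n$ for $n\ge3$.**

Let $\phi:\tilde D_n\to\Pi_n$ be sufficiently injective, and let $\rho$ be its composite with $\Pi_n\to\mathrm{Br}_{n,1}$. Two nontrivial commuting elements of the free normal subgroup $F$ have a common nonzero power. By uniqueness of roots in $F$, they have the same centralizer in $\Pi_n$. So it suffices to find, in a finite list independent of $\phi$, nontrivial commuting elements $x,y\in\ker\rho$ and an element $g$ that commutes with $x$ but not with $y$.

Let $a_1,a_2$ and $d_1,d_2$ be the tips of the two forks. For $n=3$ these are the two pairs of opposite vertices of the square. By Lemma 5.2, after relabelling the leaves if $n=4$, one of the following cases occurs.

*Case (i): $\rho(a_1)=\rho(a_2)$ and $\rho(d_1)=\rho(d_2)$.* Let $J=S\setminus\{d_2\}$ and $K=S\setminus\{d_1\}$, both of type $D_n$. Take
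$$x=a_1a_2^{-1},\qquad y=\Delta_J\Delta_K^{-1},\qquad g=z_J.$$
Both $x$ and $y$ lie in $\ker\rho$. They commute because $\Delta_J$ and $\Delta_K$ induce the same permutation of $\{a_1,a_2\}$. Clearly $g$ commutes with $x$.

If $g$ commuted with $y$, then by Lemma 2.1 the longest element of $W_K$ would normalize $W_J$. But $W_J$ is the stabilizer of its unique fixed point in Euclidean space, so it is self-normalizing. It does not contain the longest element of $W_K$, since $K\not\subset J$.

*Case (ii): $n=4$ and three leaves $a_1,a_2,a_3$ have the same image under $\rho$.* Let $b$ be the central vertex. Take $x=a_1a_2^{-1}$, $y=a_1a_3^{-1}$ and $g=z_{\{a_1,b,a_2\}}$, and apply Lemma 2.1.

**Step 5: $\tilde G_2\not\preceq\tilde A_2$.**

The group $H=\tilde A_2$ is a torsion-free subgroup of the orientation-preserving mapping class group of the five-punctured sphere, fixing two punctures [CC]. Its action on the other three punctures is the map $H\to\mathrm{Sym}_3$ of Proposition 3.1, whose kernel has unique cube roots. Every essential curve $\alpha$ bounds a twice-punctured disc. Let $h_\alpha$ be the half twist in that disc.

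*Claim: a nontrivial $g\in H$ with non-abelian centralizer $C$ in $H$ is a power of some $h_\alpha$.* We use standard Nielsen–Thurston theory [FM]. The element $g$ is not pseudo-Anosov, since $C$ would then be torsion-free and virtually cyclic, hence cyclic. So $C$ preserves the nonempty canonical reduction system of $g$, which has at most two curves. Exchanging two disjoint curves moves four punctures, so $C$ fixes a curve $\alpha$.

The stabilizer of $\alpha$ in the mapping class group is a central extension of $\mathrm{Br}_3/Z(\mathrm{Br}_3)\cong\mathbb Z/2*\mathbb Z/3$ by $\langle h_\alpha\rangle$. Nontrivial elements of this free product have cyclic centralizers. So $C$ would be abelian if $g\notin\langle h_\alpha\rangle$. This proves the claim.

Write $\tilde G_2=\langle a,b,c\rangle$ with $m_{ab}=3$, $m_{bc}=6$, $m_{ac}=2$, and let $\phi:\tilde G_2\to H$ be sufficiently injective. The centralizer of $a$ contains the non-commuting elements $c$ and $(ab)^3$. The centralizer of $c$ contains the non-commuting elements $a$ and $(bc)^3$. By the claim, $\phi(a)=h_\alpha^i$ and $\phi(c)=h_\gamma^j$ with $i,j\ne0$. As $b$ is conjugate to $a$, each of the permutations $\bar a,\bar b,\bar c\in\mathrm{Sym}_3$ is trivial or a transposition.

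Let $x$ be $ab$ or $bc$. Then $x^3$ commutes with $b$, but $x$ does not. If $\bar x^2=1$, uniqueness of cube roots would make $\phi(x)^2$, and hence $\phi(x)$, commute with $\phi(b)$. So $\bar a\bar b$ and $\bar b\bar c$ have order three, and $\bar a,\bar c$ are transpositions.

Since $\phi(a)$ and $\phi(c)$ commute, $\alpha$ and $\gamma$ are equal or disjoint. Distinct disjoint curves would give disjoint transpositions in $\mathrm{Sym}_3$. So $\alpha=\gamma$, and $\phi(a),\phi(c)$ have the same centralizer. Then $\phi$ kills the nontrivial commutator $[(ab)^3,c]$, a contradiction. ∎

## 6. Products and the proof of Theorem A

**Lemma 6.1.** *If $\operatorname{cd}H\le n$ and $H_1,\dots,H_k\le H$ are non-abelian subgroups that commute pairwise, then $k\le n$.*

*Proof.* We may assume that each $H_i$ has two generators and that $H=H_1\cdots H_k$. A torsion-free group whose centre has finite index is abelian, by Schur's theorem. So $Q_i=H_i/Z(H_i)$ is infinite. With $Z=Z(H_1)\cdots Z(H_k)$, we have a central extension
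$$1\to Z\to H\to Q=Q_1\times\dots\times Q_k\to1.$$

Let $x,y$ generate $Q_i$. The map $m\mapsto((x-1)m,(y-1)m)$ is injective on $\mathbb Q[Q_i]$, because $Q_i$ is infinite. Its dual is therefore surjective. This says that $H_0(Q_i;\mathbb Q^{Q_i})=0$, where $\mathbb Q^{Q_i}$ is the module of all functions on $Q_i$. Let $M_i$ be the quotient of this module by the constants. The long exact sequence gives $H_0(Q_i;M_i)=0$ and $H_1(Q_i;M_i)\ne0$.

Put $M=M_1\otimes\dots\otimes M_k$. By the Künneth formula, $H_p(Q;M)$ vanishes for $p<k$ and is nonzero for $p=k$. The spectral sequence of the central extension has $E^2_{p,q}=H_p(Q;M)\otimes H_q(Z;\mathbb Q)$. So $E^2_{k,0}$ survives, $H_k(H;M)\ne0$, and $k\le n$. ∎

*Proof of Theorem A.* Let $G=\prod_{i\in I}G_i$ and $H=\prod_{j\in I'}H_j$ be the decompositions into irreducible factors, and suppose $G\approx H$. Then $G$ embeds in an ultrapower $H^*=\prod H_j^*$.

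Two nontrivial normal subgroups of a domain intersect nontrivially. So by (Q5), each $G_i$ projects injectively to some factor $H^*_{f(i)}$. A nontrivial normal subgroup of a product of centreless groups meets one of the factors. Hence
$$\prod_{i\in f^{-1}(j)}G_i\preceq H_j\qquad\text{for all }j.$$
There is an analogous map $f':I'\to I$. For every positive iterate $h$ of $f'f$ we obtain
$$\prod_{i\in h^{-1}(l)}G_i\preceq G_l\qquad\text{for all }l.$$

Suppose that $f'f$ is not bijective. Take an idempotent iterate $h$. There are $i\ne l$ with $h(i)=h(l)=l$, so $G_i\times G_l\preceq G_l$. Iterating gives $G_i^k\preceq G_l$ for all $k$. This contradicts Lemma 6.1 and (Q1).

So $f'f$ is bijective, and by symmetry so is $ff'$. Hence $f$ is a bijection. Following the cycle of $f'f$ through $i$ gives
$$G_i\preceq H_{f(i)}\preceq G_{f'f(i)}\preceq\dots\preceq G_i.$$
By Theorem 5.3, $G_i$ and $H_{f(i)}$ have the same type. ∎

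## 7. Proof of Theorem B

Write an Artin group as $G=G_{\rm sph}\times G_\infty$, collecting its spherical and its non-spherical components.

**Lemma 7.1.** *For every Artin group $G$ we have $Z(G_\infty)\le[G_\infty,G_\infty]$.*

*Proof.* We may assume that $W$ is infinite and irreducible. Then $W$ is centreless. Every reflection has infinitely many conjugates, since the orbit of its root spans the faithful geometric representation.

Let $g$ be central and $\tau(g)=(m,w)$. Then $w=1$, and $m$ is $W$-invariant with finite support, so $m=0$. The abelianization of $G_\infty$ is $\mathbb Z[T/W]$, and the class of $g$ in it is the image of $m$. ∎

**Proposition 7.2.** *Let $G$ and $H$ be elementarily equivalent Artin groups, and suppose that $G_\infty$ is torsion-free and centreless. Then $G_{\rm sph}\equiv H_{\rm sph}$ and $G_\infty\equiv H_\infty$, where $\equiv$ denotes elementary equivalence.*

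*Proof.* The group $G$ is torsion-free, hence so is $H$. The centre of each spherical component is generated by a positive word, so $Z(G)\cap[G,G]=1$. This is expressed by the sentences "a central product of $k$ commutators is trivial", for $k\ge1$, and so it holds in $H$. By Lemma 7.1, $H_\infty$ is centreless.

Let $h\ge1$ be a common multiple of the Coxeter numbers of all spherical components of $G$ and $H$. Put $R=\{x\in G:x^h\in Z(G)\}$. Since $G_\infty$ is torsion-free and centreless, $R\subset G_{\rm sph}$.

In each non-abelian spherical component, $R$ contains all conjugates of the product of the generators, which is not central. By (Q5), the centralizer of $R$ is therefore $Z(G_{\rm sph})\times G_\infty$. So the double centralizer of $R$ is $G_{\rm sph}$.

The same parameter-free formula defines $H_{\rm sph}$ in $H$. Hence these subgroups are elementarily equivalent, and so are the quotients by them. ∎

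*Proof of Theorem B.* In both cases Proposition 7.2 applies to $G=A(\Gamma)$ and $H=A(\Lambda)$, by (Q1) and (Q5). The spherical parts have isomorphic graphs by [CPP, Theorem 1.9] and [Pa]. In case (1), $H_\infty\equiv G_\infty=1$, so $\Lambda$ is spherical. In case (2), apply Theorem A to $G_\infty$ and $H_\infty$. ∎

## 8. Proof of Theorem C

We use Baudisch's theorem [Ba]: *a superstable group has a finite subnormal series whose factors are abelian or simple.* It was applied in a similar way in [DGO, Theorem 8.1].

Call a group *large* if a subgroup of finite index maps onto a non-abelian free group. The next lemma is presumably folklore.

**Lemma 8.1.** *Every non-abelian Artin group is large.*

*Proof.* We may assume that the graph is connected and has at least two vertices. If $W$ is neither finite nor affine, then $W$ is large by Margulis and Vinberg [MV], and the Artin group maps onto $W$.

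In the other cases let $M$ be the complement of the complexified walls. The inclusion of $M$ into the complement of a subfamily of walls is surjective on $\pi_1$.

If $W$ is finite, choose three walls through a common subspace of codimension two. Their complement is a product with a factor $\mathbb C\setminus\{0,1\}$. So the finite-index subgroup $\pi_1M$ maps onto a free group of rank two.

If $W$ is affine, choose an affine function $\alpha$ such that the hyperplanes $\alpha\in\mathbb Z$ form a parallel class of walls. The translation lattice $\Lambda_0$ acts on $\alpha$ through a group $d\mathbb Z$ with $d\ge1$. So the finite-index subgroup $\pi_1(M/\Lambda_0)$ maps onto $\pi_1((\mathbb C\setminus\mathbb Z)/d\mathbb Z)$, which is free of rank $d+1$. ∎

*Proof of Theorem C.* An abelian Artin group is some $\mathbb Z^r$, which is superstable.

Suppose that a non-abelian Artin group is superstable. By Lemma 8.1 and passage to the normal core, one of its normal subgroups maps onto a non-abelian free group $F$. Having a finite subnormal series with abelian or simple factors passes to normal subgroups and to quotients. So $F$ has such a series.

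The first nontrivial term of this series is a nontrivial subnormal subgroup of $F$, and hence is a non-abelian free group. It is neither abelian nor simple, a contradiction. ∎
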